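\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\begin{frontmatter}
\title{Orders with Many Power Bases, and the Splitting\\ of Hermite Equivalence Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A Hermite equivalence class of separable integer polynomials of degree $n$
is a finite union of $\GL_2(\Z)$-equivalence classes, and the number of
these is bounded in terms of $n$. It is shown that no absolute bound
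exists, even for monic irreducible polynomials with symmetric Galois group.
In every large degree, infinitely many Hermite classes of such polynomials
split into at least $2^{(1-o(1))\log n/\log\log n}$ classes. The examples
are explicit, and come from powers of the roots of trinomials. If reducible
polynomials are admitted, no bound polynomial in $n$ exists: a Hermite class
can split into $\exp(c\sqrt n)$ classes, and an order of rank $n$ can have
$\exp(c\sqrt n\log n)$ inequivalent power bases. Over $\C[t]$, the largest
number of power bases in a polynomial pencil is determined exactly, and
maximal orders in field extensions of degree $n$ are constructed that have
$\gg n\log\log n$ power bases. Whether a polynomial bound holds for orders
in number fields is not decided.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

An order $\OO$ of rank $n$, in a number field or a product of number fields,
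is \emph{monogenic} if $\OO=\Z[\alpha]$ for some $\alpha$. In that case
$1,\alpha,\dots,\alpha^{n-1}$ is a \emph{power basis} of $\OO$. The
generators $\pm\alpha+a$, $a\in\Z$, are regarded as equivalent, and an
equivalence class of generators is a \emph{monogenization}. Gy\H{o}ry
\cite{Gyory} proved that an order in a number field has only finitely many
monogenizations. Evertse and Gy\H{o}ry \cite{EG85} bounded their number in
terms of $n$ alone. Bounds of the form $\exp O(n^2)$ hold both for fields
and for products of fields \cite{Evertse,EG17}. The standard large examples
are cyclotomic, and have only a constant multiple of $n$ known
monogenizations \cite{MSR}. The true rate of growth is unknown.

The cyclotomic examples owe their size to Galois conjugation, which does not
change the minimal polynomial of a generator. One can instead count the
polynomials $f$ for which $\Z[x]/(f)\cong\OO$, up to fractional linear
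substitutions in $\GL_2(\Z)$. This count belongs to a theory of Hermite,
which was revived by Bhargava, Evertse, Gy\H{o}ry, Remete and Swaminathan
\cite{BEGRS}. Monic polynomials that define isomorphic rings are
\emph{Hermite equivalent}, and each Hermite class of separable polynomials is
a finite union of $\GL_2(\Z)$-classes. It is shown in \cite{BEGRS} that for
each $n\ge4$, infinitely many Hermite classes contain at least two
$\GL_2(\Z)$-classes. Isolated examples of low degree that contain more are
also given there, along with an upper bound of the form $\exp O(n^2)$.

This leaves two questions. Must the number of $\GL_2(\Z)$-classes in a
Hermite class be bounded independently of $n$? If not, is it at least bounded
by a polynomial in $n$? Here the first question is answered in the negative
for irreducible polynomials, and the second for separable ones.

The simplest instance of the first construction that gives more than two
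classes is the following. For almost every $c\in\Z$, the polynomials
\begin{equation}
\label{eq:sample}
x(x^6+c)+1,\qquad x(x^3+c)^2-1,\qquad x(x^2+c)^3+1
\end{equation}
are irreducible and define the same ring, and no two are
$\GL_2(\Z)$-equivalent. If $\alpha$ is a root of the first, then $\alpha^2$
and $\alpha^3$ are roots of the others. In general, the powers $\alpha^d$ of
a root of $x^n+cx^{n-m}+1$ are used, with $d$ running over the proper divisors
of $m$. A suitable choice of $m$ gives at least
\begin{equation}
\label{eq:first}
2^{(1-o(1))\log n/\log\log n}
\end{equation}
classes in every large degree $n$. The device of replacing a generator by one
of its powers has a geometric precedent. Shpilrain and Yu \cite{SY} used
factorizations of an exponent in a trinomial to construct affine curves with
many inequivalent embeddings in the plane.

The second construction uses products of cyclotomic polynomials, in which the
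sign of the variable can be changed independently in each factor. With
$k=\lfloor\sqrt{(n-1)/6}\rfloor$, it gives a Hermite class containing at least
$2^k/8n^3$ classes, and an order with at least $(4k)^{k/2}$ monogenizations.
Thus for products of fields, the bounds $\exp O(n^2)$ cannot be lowered to
$\exp o(\sqrt n)$.

The limits of these results should be stated. The quantity
(\ref{eq:first}) is $n^{o(1)}$, and the second construction depends on
reducibility. Neither decides whether the number of monogenizations of an
order in a \emph{number field} is polynomially, or even linearly, bounded.
However, the linear bound is shown to be false when $\Z$ is replaced by
$\C[t]$.

\smallskip
The equivalence relations are defined in \S\,\ref{sec:prelims}. Irreducible
polynomials are treated in \S\,\ref{sec:trinomial}, where the main results
are Thm.~\ref{thm:trinomial} and Cor.~\ref{cor:growth}. Reducible ones are
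treated in \S\,\ref{sec:cyclotomic} (see Thm.~\ref{thm:cyclotomic}). In
\S\,\ref{sec:pencils} the base ring is $\C[t]$. Theorem~\ref{thm:pencil}
shows that the number of divisors of $n$ is the exact limit of what a pencil
$f(x)-t$ can yield, apart from a difference of one, and
Thm.~\ref{thm:laurent} gives the superlinear example.

\section{Power bases and Hermite equivalence}
\label{sec:prelims}

Throughout, $\tau(m)$ and $\sigma(m)$ denote the number and the sum of the
positive divisors of $m$, and $\varphi$ is Euler's function. `Almost every
integer' means every integer outside a set of natural density zero.

\begin{definition}[cf.\ \cite{BEGRS}]
To $f=f_0\prod_{i=1}^n(x-\alpha_i)\in\Z[x]$ is attached the form
\[
[f](X_1,\dots,X_n):=f_0^{\,n-1}\prod_{i=1}^n
\bigl(X_1+\alpha_iX_2+\dots+\alpha_i^{n-1}X_n\bigr).
\]
Two polynomials $f,g\in\Z[x]$ of degree $n$ are \emph{Hermite equivalent} if
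$[g](X)=\pm[f](UX)$ for some $U\in\GL_n(\Z)$. They are
\emph{$\GL_2(\Z)$-equivalent} if
\[
g(x)=\pm(a_{21}x+a_{22})^n\,
f\!\left(\frac{a_{11}x+a_{12}}{a_{21}x+a_{22}}\right)
\]
for some $(a_{ij})\in\GL_2(\Z)$.
\end{definition}

The second relation implies the first \cite{BEGRS}. Only the following easy
part of the ring-theoretic description of Hermite equivalence will be needed.

\begin{lemma}[cf.\ \cite{BEGRS}]
\label{lem:hermite}
If\/ $f,g\in\Z[x]$ are monic and\/ $\Z[x]/(f)\cong\Z[x]/(g)$, then\/ $f$
and\/ $g$ are Hermite equivalent.
\end{lemma}

\begin{proof}
For monic $f$, the form $[f]$ is the determinant of multiplication by
$X_1+xX_2+\dots+x^{n-1}X_n$ on $\Z[x]/(f)$. So $[f]$ and $[g]$ are the norm
form of a single ring, written in two $\Z$-bases.
\end{proof}

\begin{definition}
Let $A$ be $\Z$ or $\C[t]$, and let $\OO$ be an $A$-algebra that is free of
finite rank. Two elements $\alpha,\beta$ with $A[\alpha]=A[\beta]=\OO$ are
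equivalent if $\beta=u\alpha+a$ for some $u\in A^\times$, $a\in A$. The
equivalence classes are the \emph{monogenizations} of $\OO$ over $A$.
\end{definition}

\section{Powers of a trinomial root}
\label{sec:trinomial}

In this section $n=m+r\ge3$, where $m,r\ge1$ are relatively prime. For each
divisor $d$ of $m$, and each $c\in\Z$, define the monic degree-$n$ polynomial
\begin{equation}
\label{eq:fd}
f_{d,c}(x):=x^r\bigl(x^{m/d}+c\bigr)^d-(-1)^d.
\end{equation}
Thus $f_{1,c}$ is the trinomial $x^n+cx^r+1$. Its generic Galois group is
well known, but the short proof is included.

\begin{lemma}
\label{lem:galois}
The Galois group of\/ $x^n+tx^r+1$ over\/ $\C(t)$ is\/ $\mathfrak S_n$.
\end{lemma}

\begin{proof}
The group is the monodromy group of the degree-$n$ map
$x\mapsto t=-(x^m+x^{-r})$, so it is transitive. The critical points other
than the poles are the $n$ solutions of $mx^n=r$, and each is simple. At such
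a point, $t=-(n/m)x^{-r}$. Since $\gcd(r,n)=1$, these $n$ critical values are
distinct. Hence the monodromy around each finite branch point is a
transposition. These transpositions generate the group, and a transitive
group generated by transpositions is $\mathfrak S_n$.
\end{proof}

\begin{theorem}
\label{thm:trinomial}
For almost every\/ $c\in\Z$, the trinomial\/ $f_{1,c}$ has Galois group\/
$\mathfrak S_n$ over\/ $\Q$. For each such\/ $c$, with\/ $\alpha$ a root of\/
$f_{1,c}$, the following hold.
\begin{itemize}
\item[{\rm(i)}] If\/ $d\mid m$, then\/ $\Z[\alpha^d]=\Z[\alpha]$, and\/
$f_{d,c}$ is the minimal polynomial of\/ $\alpha^d$. In particular, the\/
$f_{d,c}$ are irreducible and Hermite equivalent.
\item[{\rm(ii)}] If\/ $d,e$ are distinct proper divisors of\/ $m$, then\/
$f_{d,c}$ and\/ $f_{e,c}$ are not\/ $\GL_2(\Z)$-equivalent.
\end{itemize}
As\/ $c$ varies, infinitely many non-isomorphic fields\/ $\Q(\alpha)$, and
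infinitely many Hermite classes, are obtained.
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{lem:galois} and Hilbert's
irreducibility theorem, in the form asserting that the Galois group is
preserved by almost every integer specialization \cite[Ch.~3]{Serre}.

(i) The equation satisfied by $\alpha$ can be written as
\begin{equation}
\label{eq:unit}
\alpha^r(\alpha^m+c)=-1.
\end{equation}
The ring $\Z[\alpha^d]$ contains $\alpha^m$, and therefore also
$\alpha^{-r}=-(\alpha^m+c)$. Choose integers $u,v\ge0$ with $um-vr=1$. Then
\[
\alpha=(\alpha^m)^u(\alpha^{-r})^v\in\Z[\alpha^d].
\]
Hence $\Z[\alpha^d]=\Z[\alpha]$, and $\alpha^d$ has degree $n$. Raising
(\ref{eq:unit}) to the power $d$ gives $f_{d,c}(\alpha^d)=0$. So $f_{d,c}$ is
the minimal polynomial of $\alpha^d$, and Lemma~\ref{lem:hermite} applies.

(ii) Suppose that $f_{d,c}$ and $f_{e,c}$ are $\GL_2(\Z)$-equivalent. Then for
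some $(a_{ij})\in\GL_2(\Z)$, the element
\[
\beta=\frac{a_{11}\alpha^d+a_{12}}{a_{21}\alpha^d+a_{22}}
\]
of $K=\Q(\alpha)$ is a root of $f_{e,c}$. Since $K=\Q(\alpha^e)$, some
automorphism of $K$ takes $\alpha^e$ to $\beta$. But $K$ has no nontrivial
automorphism, because $\mathfrak S_{n-1}$ is its own normalizer in
$\mathfrak S_n$ when $n\ge3$. Thus $\beta=\alpha^e$, i.e.,
\begin{equation}
\label{eq:relation}
a_{21}\alpha^{d+e}+a_{22}\alpha^e-a_{11}\alpha^d-a_{12}=0.
\end{equation}
The exponents $d+e,e,d,0$ are distinct, and $d+e\le m<n$. As $\alpha$ has
degree $n$, every coefficient in (\ref{eq:relation}) vanishes. This is a
contradiction.

For the final statement, let $L$ be any number field. By
Lemma~\ref{lem:galois} and Hilbert's theorem over $L$, the polynomial
$f_{1,c}$ is irreducible over $L$ for almost every $c\in\Z$. So the fields
$\Q(\alpha)$ cannot fall into finitely many isomorphism classes. The splitting
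field of $f$ depends only on the Hermite class of $f$, since it is the
smallest field over which $[f]$ is a product of linear forms. Hence
infinitely many Hermite classes occur as well.
\end{proof}

\begin{remark}
Part~(ii) implies that $\Z[\alpha]$ has at least $\tau(m)-1$ monogenizations.
No two of those exhibited are related by a field automorphism, or by a
substitution in $\GL_2(\Z)$. It is not claimed that $\Z[\alpha]$ is the
maximal order of $\Q(\alpha)$.
\end{remark}

\begin{remark}
The field must vary in any such construction. B\'erczes, Evertse and
Gy\H{o}ry \cite{BEG} proved that a fixed number field contains only finitely
many orders with three or more monogenizations.
\end{remark}

\begin{example}
The case $(n,m)=(7,6)$ is (\ref{eq:sample}). The case $(n,m)=(13,12)$ gives
five $\GL_2(\Z)$-classes in a single Hermite class, represented by
\begin{gather*}
x(x^{12}+c)+1,\qquad x(x^6+c)^2-1,\qquad x(x^4+c)^3+1,\\
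x(x^3+c)^4-1,\qquad x(x^2+c)^6-1.
\end{gather*}
The case $(n,m)=(721,720)$ gives twenty-nine.
\end{example}

\begin{corollary}
\label{cor:growth}
Let\/ $\epsilon>0$. For every sufficiently large\/ $n$, there are infinitely
many Hermite classes that each contain at least
\[
2^{(1-\epsilon)\log n/\log\log n}
\]
pairwise\/ $\GL_2(\Z)$-inequivalent monic irreducible polynomials of
degree\/ $n$, with Galois group\/ $\mathfrak S_n$.
\end{corollary}

\begin{proof}
Let $\ell_1<\ell_2<\cdots$ be the primes not dividing $n$. Let $k$ be the
largest integer such that $m:=\ell_1\cdots\ell_k<n$. Then $m$ and $r=n-m$ are
relatively prime, and $\tau(m)=2^k$.

Both $k$ and the number of prime factors of $n$ are at most $\log_2n$. So
$\ell_{k+1}$ is among the first $2\log_2n+1$ primes, and Chebyshev's estimate
gives $\ell_{k+1}=O(\log n\log\log n)$. By the maximality of $k$, one has
$\ell_{k+1}^{\,k+1}\ge n$. Hence $k\ge(1-o(1))\log n/\log\log n$, and
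Thm.~\ref{thm:trinomial} supplies $2^k-1$ inequivalent polynomials.
\end{proof}

\section{Products of cyclotomic polynomials}
\label{sec:cyclotomic}

In a product of orders, a generator can be changed in one factor at a time.
The result is again a generator, provided that the minimal polynomials of its
components remain pairwise \emph{comaximal}, i.e., that any two of them
generate the unit ideal of $\Z[x]$. For the cyclotomic polynomials $\Phi_a$,
this is controlled by a classical criterion (cf.\ \cite{Apostol}).

\begin{lemma}
\label{lem:comaximal}
If\/ $a/b$ is not of the form\/ $\ell^{\,e}$, with\/ $\ell$ prime and\/
$e\in\Z$, then\/ $\Phi_a$ and\/ $\Phi_b$ are comaximal.
\end{lemma}

\begin{proof}
Otherwise they lie in a common maximal ideal, and so have a common root in a
finite field, of characteristic $\ell$, say. The multiplicative order of this
root equals both the prime-to-$\ell$ part of $a$ and that of $b$.
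\end{proof}

\begin{theorem}
\label{thm:cyclotomic}
Let\/ $n\ge7$ and\/ $k=\lfloor\sqrt{(n-1)/6}\rfloor$.
\begin{itemize}
\item[{\rm(i)}] Some Hermite class contains at least\/ $2^k/(8n^3)$
pairwise\/ $\GL_2(\Z)$-inequivalent monic separable polynomials of
degree\/ $n$.
\item[{\rm(ii)}] Some order of rank\/ $n$ in a product of number fields has at
least\/ $(4k)^{k/2}$ monogenizations.
\end{itemize}
\end{theorem}

\begin{proof}
Let $S$ be the set of odd integers in $[k+1,3k]$. It has $k$ elements, each at
least $3$, and
\[
D:=\sum_{N\in S}\varphi(N)\le\sum_{N\in S}(N-1)\le2k^2.
\]
For $N\in S$ one has $\Phi_N(-x)=\Phi_{2N}(x)$.

Let $N,N'\in S$ be distinct, and let $a\in\{N,2N\}$, $b\in\{N',2N'\}$. If
$a/b$ were a power of $2$, then $N=N'$. If it were a power of an odd prime, it
would equal $N/N'$, which lies strictly between $\frac13$ and $3$ and differs
from $1$. Both are impossible, so $\Phi_a$ and $\Phi_b$ are comaximal by
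Lemma~\ref{lem:comaximal}.

One more factor is needed to bring the degree up to $n$. Let
$j=n-3D\ge1$, and
\[
\Pi(x):=\prod_{N\in S}\Phi_N(x)\Phi_N(-x),\qquad
g(x):=(x^j+c)\,\Pi(x)+1.
\]
Here $c\in\Z$ is chosen so that $-c$ is not a critical value of the rational
function $x^j+1/\Pi(x)$. Then $g$ is monic and separable, of degree $n-D$. It
is comaximal with each $\Phi_N(\pm x)$, since $g\equiv1\pmod\Pi$.

(i) For each $\varepsilon\in\{\pm1\}^S$, let
\[
F_\varepsilon(x):=g(x)\prod_{N\in S}\Phi_N(\varepsilon_Nx).
\]
These are $2^k$ distinct monic separable polynomials of degree $n$. The
displayed factors are pairwise comaximal, so by the Chinese remainder theorem,
\begin{equation}
\label{eq:crt}
\Z[x]/(F_\varepsilon)\cong\OO:=\Z[x]/(g)\times\prod_{N\in S}\Z[\zeta_N],
\end{equation}
where $\zeta_N$ is a primitive $N$th root of unity. The ring $\OO$ does not
depend on $\varepsilon$. By Lemma~\ref{lem:hermite}, all $F_\varepsilon$ lie
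in one Hermite class.

The roots of every $F_\varepsilon$ lie in the zero set $Z$ of $g\Pi$, which
has at most $2n$ elements. Fix $\varepsilon$, and fix three roots of
$F_\varepsilon$. If $F_{\varepsilon'}$ is $\GL_2(\Z)$-equivalent to
$F_\varepsilon$, some M\"obius transformation maps the root set of
$F_\varepsilon$ onto that of $F_{\varepsilon'}$. This transformation is
determined by the images in $Z$ of the three fixed roots, and it determines
$F_{\varepsilon'}$. So each $\GL_2(\Z)$-class contains at most $(2n)^3$ of the
$2^k$ polynomials.

(ii) For each $N\in S$, choose in $\Z[\zeta_N]$ a root of unity $\xi_N$ of
order $N$ or $2N$. There are $2\varphi(N)$ choices. Each generates
$\Z[\zeta_N]$ and has minimal polynomial $\Phi_N(\pm x)$. By the Chinese
remainder theorem again, $\bigl(x,(\xi_N)_{N\in S}\bigr)$ generates $\OO$.

Suppose that two of these generators are related by $\beta=\pm\alpha+a$.
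Comparing first components, and using $\deg g\ge2$, shows that the sign is
positive and that $a=0$. So the generators are pairwise inequivalent. Since
$\varphi(N)\ge\sqrt N$ for odd $N$, their number is at least $(2\sqrt k)^k$.
\end{proof}

\begin{remark}
If the factor $g$ is omitted, the ring in (\ref{eq:crt}) becomes the
\emph{maximal} order of $\prod_{N\in S}\Q(\zeta_N)$, of rank $D\le2k^2$. For
$k\ge2$, the proof of~(i) then gives at least $2^k/(8D^3)$ inequivalent
polynomials that define it. So polynomial bounds fail for maximal orders too.
\end{remark}

\section{Pencils}
\label{sec:pencils}

The generators in Thm.~\ref{thm:trinomial} are given by formulas that do not
depend on $c$. This suggests counting monogenizations over $\C[t]$, with $t$
a free parameter. If $t$ is a polynomial or Laurent polynomial in $x$, a
generator $y$ is the second coordinate of an embedding $(t,y)$ of $\C$,
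resp.\ $\C^\times$, in the plane.

\subsection{Polynomial pencils}

The following theorem of Abhyankar--Moh and Suzuki will be used.

\begin{theorem}[\cite{AM,Suzuki}]
\label{thm:AM}
If\/ $f,g\in\C[x]$ are nonconstant and\/ $\C[f,g]=\C[x]$, then one of\/
$\deg f$, $\deg g$ divides the other.
\end{theorem}

Together with the uniqueness of approximate roots, it shows that the
construction by divisors is optimal in this setting.

\begin{theorem}
\label{thm:pencil}
Let\/ $f\in\C[x]$ have degree\/ $n\ge2$, and let\/ $t=f(x)$. Then\/ $\C[x]$
has at most\/ $\tau(n)-1$ monogenizations over\/ $\C[t]$. Equality holds
for\/ $f=x^n+x$.
\end{theorem}

\begin{proof}
One may assume that $f$ is monic. In a given monogenization, choose a monic
representative $g$ of least degree $d$. It is nonconstant, as $n\ge2$.
Moreover $n\nmid d$, since otherwise the degree could be lowered by
subtracting a power of $f$. By Thm.~\ref{thm:AM}, $d$ is a proper divisor of
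$n$. It suffices to show that $d$ determines the monogenization. This is clear
if $d=1$, so suppose that $d>1$.

Choose a polynomial $P$ such that $h=f-P(g)$ has least degree. Since
$\C[g,h]=\C[x]$ and $d>1$, the polynomial $h$ is nonconstant. By minimality,
$d\nmid\deg h$. Hence $\deg h<d$, by Thm.~\ref{thm:AM}. It follows that $P$ is
monic of degree $s=n/d\ge2$. After a constant is added to $g$, one may assume
that $P$ has no term of degree $s-1$. Then
\begin{equation}
\label{eq:approx}
\deg(f-g^s)<n-d.
\end{equation}
If $g_1\ne g_2$ are monic of degree $d$, then
\[
\deg(g_1^s-g_2^s)=\deg(g_1-g_2)+(s-1)d\ge n-d.
\]
So at most one monic $g$ of degree $d$ satisfies (\ref{eq:approx}), which
proves the upper bound.

If $f=x^n+x$ and $d$ is a proper divisor of $n$, then $x=t-(x^d)^{n/d}$, so
that $x^d$ is a generator. These generators have distinct degrees less than
$n$, and are therefore pairwise inequivalent.
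\end{proof}

\subsection{Laurent pencils}

If a second pole is allowed, the cyclic group underlying $x\mapsto x^n$ can be
replaced by a dihedral one, which has many more subgroups.

\begin{theorem}
\label{thm:laurent}
Let\/ $N\ge2$ and\/ $t=x^N+x^{-N}+x$. The integral closure of\/ $\C[t]$ in the
field\/ $\C(x)$, which has degree\/ $n=2N$ over\/ $\C(t)$, has at least\/
$\sigma(N)-1$ monogenizations over\/ $\C[t]$. For infinitely many\/ $n$, this
number exceeds\/ $\frac12\,n\log\log n$.
\end{theorem}

\begin{proof}
The element $x$ satisfies
\[
x^{2N}+x^{N+1}-t\,x^N+1=0.
\]
So $x$ is integral over $\C[t]$, and $x^{-1}\in\C[t][x]$. Thus
$\C[t][x]=\C[x,x^{-1}]$. This ring is integrally closed, and is therefore the
integral closure in question.

For each proper divisor $d$ of $N$, and each $\omega\in\C$ with
$\omega^{N/d}=1$, let
\[
y_{d,\omega}:=x^d+\omega x^{-d}.
\]
The power sum $u^s+v^s$ is a polynomial in $u+v$ and $uv$. Taking $u=x^d$,
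$v=\omega x^{-d}$ and $s=N/d$ shows that $x^N+x^{-N}\in\C[y_{d,\omega}]$.
Hence
\[
x=t-(x^N+x^{-N})\in\C[t][y_{d,\omega}],
\]
and $y_{d,\omega}$ is a generator.

Suppose that $y_{d,\omega}-\lambda y_{d',\omega'}\in\C[t]$, with
$\lambda\in\C^\times$. This element has a pole of order less than $N$ at
$x=\infty$, so it is constant. Comparing coefficients gives $d=d'$,
$\lambda=1$ and $\omega=\omega'$. The number of monogenizations obtained is
therefore
\[
\sum_{d\mid N,\ d<N}\frac Nd=\sigma(N)-1.
\]
The last statement follows from Gr\"onwall's theorem \cite{Gronwall} that
$\limsup\sigma(N)/(N\log\log N)=e^\gamma$, where $\gamma$ is Euler's constant,
since $e^\gamma>1$.
\end{proof}

\begin{remark}
The same elements are generators over $\Z[\zeta_N]$, whenever $t$ is
specialized in that ring. Over $\Z$, only $\omega=\pm1$ are available, and the
count falls to $O(\tau(N))$. This is why the construction does not give a
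superlinear example in a number field over $\Q$.
\end{remark}

\end{document}
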